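\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\;dx}
\newcommand{\I}{\mathsf I}
\newcommand{\J}{\mathsf J}
\newtheorem{theorem}{Theorem}

\title{The delay of Barenblatt profiles follows\\ from two comparisons at fixed time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Dolbeault and G.~Toscani proved that the second moment of a solution to the fast diffusion equation lags behind that of a self-similar solution by a finite time, which vanishes only for Barenblatt initial data. We give a short proof in the original variables. At each time, the derivative of the moment lies between its values for two Barenblatt profiles. One bound is a tangent line inequality and gives the sign of the delay. The other comes from the volumes of level sets and shows that the delay is finite. No Gagliardo--Nirenberg inequality, entropy production estimate or convergence to self-similarity is used. The proof covers all fast diffusion exponents for which the delay can be defined and gives an optimal upper bound for it.
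\end{abstract}

{\small\noindent\emph{Keywords:} fast diffusion; Barenblatt solutions; second moment; delay; Aronson--B\'enilan estimate; level sets}\bigskip

For the heat equation, the second moment is an exact clock: it increases at a speed which depends only on the mass. For the fast diffusion equation
\begin{equation}\label{FDE}
v_\tau=\Delta v^m\,,\quad(\tau,x)\in\R^+\times\R^d\,,\quad v(0,\cdot)=v_0\ge0\,,
\end{equation}
with $m<1$, the speed also depends on the shape of the solution, and the clock may lose time. Here the diffusion coefficient has been absorbed in the unit of time. Throughout the paper, the mass $M=\ird{v_0}$ is positive and finite.

The reference clock is the self-similar solution of G.I.~Barenblatt~\cite{Ba},
\[
v_\infty(\tau,x)=\frac1{R(\tau)^d}\left(C+\frac{1-m}{2\,m}\,\frac{|x|^2}{R(\tau)^2}\right)^{\frac1{m-1}},\quad R(\tau)=\Big(\frac\tau\alpha\Big)^\alpha,\quad\frac1\alpha=2-d\,(1-m)\,,
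\]
where $C>0$ is chosen so that the mass is $M$. Its second moment is finite exactly when $m>d/(d+2)$. In that range we set
\[
\I(\tau):=\ird{|x|^2\,v(\tau,x)}\,,\quad\J(\tau):=\ird{|x|^2\,v_\infty(\tau,x)}=\J(1)\,\tau^{2\alpha}\,,
\]
and define $\tau_0>0$ by $\J(\tau_0)=\I(0)$. A real number $\delta$ is called the \emph{delay} if
\begin{equation}\label{delay}
\I(\tau)=\J(\tau+\tau_0-\delta)+o(\tau^{2\alpha-1})\quad\mbox{as}\quad\tau\to+\infty\,.
\end{equation}
There is at most one such number, because $\J'(\tau)$ is a positive multiple of $\tau^{2\alpha-1}$.

\begin{theorem}\label{Thm}
Let $d\ge1$ and $\frac d{d+2}<m<1$. If $v$ solves~\eqref{FDE} and $|x|^2\,v_0$ is integrable, then~\eqref{delay} holds with
\[
0\le\delta\le\tau_0\,,
\]
and $\delta=0$ if and only if $v_0=v_\infty(\tau_0,\cdot)$. For every other initial datum, $\I(\tau)<\J(\tau+\tau_0)$ for all $\tau>0$.
\end{theorem}

This contains Theorem~1 of J.~Dolbeault and G.~Toscani~\cite{DT15}, together with the expansion and the strict inequality announced with it. Their result is stated for $m_1<m<1$, where $m_1:=(d-1)/d$. Our range is larger if $d\ge3$ and the same if $d=2$. If $d=1$, the condition $m>1/3$ is implicit in~\cite{DT15}, since otherwise $\J\equiv+\infty$ and neither $\tau_0$ nor $\delta$ is defined. The integrability of $v_0^m$, which is assumed there, follows from~\eqref{pointwise} below.

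Let $T(\tau)$ be the time shown by the clock of $v$, that is,
\begin{equation}\label{T}
\J(T(\tau))=\I(\tau)\,.
\end{equation}
Then $v_\infty(T(\tau),\cdot)$ is the \emph{best matching} Barenblatt profile of~\cite{DT11,DT16}. The proof consists in showing that
\begin{equation}\label{sandwich}
\ird{v_\infty^m(\tau,x)}\le\ird{v^m(\tau,x)}\le\ird{v_\infty^m(T(\tau),x)}\quad\mbox{for all }\tau>0\,.
\end{equation}
The second inequality says that the clock never runs fast, $T'\le1$. The first one implies $T(\tau)>\tau$, so that the clock cannot lose more than its initial advance $\tau_0$.

\medskip
Let us compare this with earlier work. The proof in~\cite{DT15} uses a rescaling which depends on the solution, and a differential system for the moment, the relative entropy and the Fisher information. The closest work to ours is the later paper~\cite{DT16}, in which the same authors show much more simply that $T(\tau)-\tau$ is monotone. They prove that $T$ is convex and identify its slope at infinity. They also point out that the resulting bound, which is the second inequality in~\eqref{sandwich}, is the moment--entropy inequality of~\cite{CHV,LYZ} and follows from Jensen's inequality. This half of the argument is therefore theirs, and we only take the direct route to it.

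Monotonicity does not give~\eqref{delay}, because $T(\tau)-\tau$ could tend to $-\infty$. In~\cite{DT15} this is excluded by the decay rate of the relative entropy, which amounts to the sharp Gagliardo--Nirenberg inequality of M.~Del Pino and J.~Dolbeault~\cite{DD}. One could also use the concavity of the R\'enyi entropy power and its asymptotic slope~\cite{ST,DT16}. Both tools require $m\ge m_1$. Our contribution is to replace them by the elementary argument of Section~\ref{Sec:lower}, which involves neither a large time limit nor an integration by parts at infinity. The first inequality in~\eqref{sandwich} is not new in itself: it also follows from the comparison of concentrations of J.L.~V\'azquez~\cite{Va82,Va06}, which we do not use. Our computation on level sets goes back to G.~Talenti~\cite{Ta}. Applying it under a one-sided bound on a Laplacian, so that two distribution functions cross only once, is an idea borrowed from the work of F.~Nicola and P.~Tilli~\cite{NT} on the short-time Fourier transform; also see~\cite{Ku,Fr}.

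\section{Evolution of the second moment}\label{Sec:moment}

We rely on the following classical facts about the Cauchy problem, taken from~\cite{AB,HP}; also see~\cite{Va06}. Let $(d-2)_+/d<m<1$, a range which contains ours. For any nonnegative, nonzero $v_0\in\mathrm L^1(\R^d)$, Equation~\eqref{FDE} has a unique solution $v\in C([0,+\infty);\mathrm L^1(\R^d))$ which is smooth and positive for $\tau>0$. Its mass is constant, and it satisfies the Aronson--B\'enilan estimate
\begin{equation}\label{AB}
\Delta v^{m-1}\le\frac{1-m}m\,\frac{d\,\alpha}\tau=\Delta v_\infty^{m-1}\,.
\end{equation}
This is the basic pointwise regularity estimate of the theory, obtained in~\cite{AB} by applying the maximum principle to $\Delta v^{m-1}$. No other result on~\eqref{FDE} will be quoted.

We also need the well-known identity
\begin{equation}\label{moment}
\I(\tau)=\I(0)+2\,d\int_0^\tau\!\ird{v^m(t,x)}\,dt\,.
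\end{equation}
Let us check it under our assumptions. By distinguishing whether $v^{m-1}\le1+|x|^2$ or not, we see that
\begin{equation}\label{pointwise}
v^m\le(1+|x|^2)\,v+(1+|x|^2)^{-\frac m{1-m}}\,,
\end{equation}
and the last term is integrable because $m>d/(d+2)$. Take a smooth concave function $\theta$, with $\theta(s)=s$ on $[0,1]$ and $\theta$ constant on $[2,+\infty)$. The functions $\phi_n(x):=n\,\theta(|x|^2/n)$ increase to $|x|^2$. Their Laplacians are uniformly bounded, converge pointwise to $2\,d$, and are supported in the ball $|x|^2\le2\,n$, on which $|x|^2\le2\,\phi_n$. By~\eqref{FDE}, conservation of mass and~\eqref{pointwise}, the truncated moments $\I_n:=\ird{\phi_n\,v}$ satisfy
\[
\I_n(\tau)=\I_n(0)+\int_0^\tau\!\ird{v^m\,\Delta\phi_n}\,dt\le\I(0)+K\int_0^\tau(1+\I_n)\,dt
\]
with $K$ independent of $n$. By Gronwall's lemma and monotone convergence, $\I$ is bounded on bounded time intervals. So is $\ird{v^m}$, by~\eqref{pointwise}, and~\eqref{moment} follows by dominated convergence.

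\section{Two comparisons with Barenblatt profiles}\label{Sec:compare}

In this section we fix $\tau>0$, write $v$ for $v(\tau,\cdot)$, and prove~\eqref{sandwich}.

\subsection{The profile with the same moment: an upper bound}\label{Sec:upper}

Let $B:=v_\infty(T(\tau),\cdot)$. Since $s\mapsto s^m$ is strictly concave,
\[
v^m\le B^m+m\,B^{m-1}\,(v-B)\,,
\]
with equality only where $v=B$. The last term has zero integral, because $B^{m-1}$ is a linear combination of $1$ and $|x|^2$, while $v$ and $B$ have the same mass and second moment. This proves the second inequality in~\eqref{sandwich} and shows that it is strict unless $v=B$.

\subsection{The profile at the same time: a lower bound}\label{Sec:lower}

Write $v_\infty^{m-1}(\tau,x)=b\,w_\infty(x)$, where $w_\infty(x)=a+|x|^2$ and $a$, $b>0$. Set $w:=v^{m-1}/b$ and $q:=1/(1-m)>1$. By~\eqref{AB} and the equality of the masses,
\begin{equation}\label{w}
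\Delta w\le2\,d\quad\mbox{and}\quad\ird{w^{-q}}=\ird{w_\infty^{-q}}<\infty\,.
\end{equation}
Since $m\,q=q-1$, we have to show that $\ird{w^{1-q}}\ge\ird{w_\infty^{1-q}}$. Both integrals are finite by Section~\ref{Sec:moment}.

First of all, \emph{the sublevel sets of $w$ are bounded.} Indeed $y\mapsto w(x+y)-|y|^2$ is superharmonic, so the mean of $w$ on the unit ball centered at $x$ is at most $w(x)+1$. If $\omega$ denotes the volume of this ball, Jensen's inequality gives
\[
\omega\,\big(w(x)+1\big)^{-q}\le\int_{|y-x|<1}w^{-q}\,dy\to0\quad\mbox{as}\quad|x|\to+\infty\,.
\]

Next, \emph{their squared radii grow at least as fast as those of $w_\infty$.} Define the radius $r(s)$ by
\[
V(s):=|\{w<s\}|=\omega\,r(s)^d\,,\quad\mbox{and let}\quad V_\infty(s):=|\{w_\infty<s\}|=\omega\,(s-a)_+^{d/2}\,.
\]
By Sard's theorem, almost every $s>\min w$ is a regular value of $w$. For such an $s$, the area of $\{w=s\}$ is at least $d\,\omega\,r^{d-1}$ by the Euclidean isoperimetric inequality (if $d=1$, this set has at least two points). The Cauchy--Schwarz inequality, the divergence theorem and the coarea formula then yield
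\[
\big(d\,\omega\,r^{d-1}\big)^2\le\int_{w=s}|\nabla w|\,dS\int_{w=s}\frac{dS}{|\nabla w|}=\left(\int_{w<s}\Delta w\,dx\right)V'\le2\,d\,V\,V'\,.
\]
As $V=\omega\,r^d$, this reads $(r^2)'\ge1$. The increment of a nondecreasing function is at least the integral of its derivative, so that
\begin{equation}\label{radii}
r(s_2)^2-r(s_1)^2\ge s_2-s_1\quad\mbox{if}\quad\min w<s_1<s_2\,.
\end{equation}

Hence \emph{$V$ and $V_\infty$ cross at most once}: if $V(s_1)>V_\infty(s_1)$, then $s_1>\min w$, and~\eqref{radii} shows that $V>V_\infty$ on $[s_1,+\infty)$. We now use the layer cake formula
\[
\ird{w^{-p}}=p\int_0^{+\infty}\frac{V(s)}{s^{p+1}}\,ds\,,\quad p>0\,,
\]
and its analogue for $w_\infty$. With $p=q$, we deduce from~\eqref{w} that $\int_0^{+\infty}(V-V_\infty)\,s^{-q-1}\,ds=0$. If $V\le V_\infty$ everywhere, this forces $V=V_\infty$ almost everywhere, and the case $p=q-1$ gives the claim. Otherwise, let $s_0:=\inf\{s:V(s)>V_\infty(s)\}$. With $p=q-1$ we find that
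\[
\ird{\big(w^{1-q}-w_\infty^{1-q}\big)}=(q-1)\int_0^{+\infty}(s-s_0)\,\frac{V(s)-V_\infty(s)}{s^{q+1}}\,ds\ge0\,,
\]
because the integrand is nonnegative. This completes the proof of~\eqref{sandwich}.

\section{The delay is finite, and vanishes only for Barenblatt data}\label{Sec:delay}

We can now prove Theorem~\ref{Thm}. By~\eqref{moment}, $\I$ is positive and locally Lipschitz on $[0,+\infty)$, and so is $T$. Since~\eqref{moment} also applies to the time translates of $v_\infty$, multiplying~\eqref{sandwich} by $2\,d$ gives
\[
\J'(\tau)\le\I'(\tau)\le\J'(T(\tau))\quad\mbox{for almost every }\tau>0\,.
\]
Integrating the first inequality, we get $\I(\tau)\ge\I(0)+\J(\tau)$, hence $T(\tau)>\tau$. By~\eqref{T} we have $\I'=\J'(T)\,T'$, so the second inequality means that $T'\le1$. The time lost up to $\tau$,
\[
\ell(\tau):=\tau+\tau_0-T(\tau)\,,
\]
is therefore nondecreasing and less than $\tau_0$, and $\ell(0)=0$. It has a limit $\delta\in[0,\tau_0]$, and the mean value theorem gives
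\[
\I(\tau)=\J\big(\tau+\tau_0-\delta+o(1)\big)=\J(\tau+\tau_0-\delta)+o(\tau^{2\alpha-1})\,,
\]
which is~\eqref{delay}.

Suppose that $\ell(\tau_1)=0$ for some $\tau_1>0$. Then $T(\tau)=\tau+\tau_0$ on $[0,\tau_1]$, and the second inequality in~\eqref{sandwich} is an equality for almost every $\tau<\tau_1$. By Section~\ref{Sec:upper}, $v(\tau,\cdot)=v_\infty(\tau+\tau_0,\cdot)$ at these times. Letting $\tau\to0$, we obtain $v_0=v_\infty(\tau_0,\cdot)$ by continuity in $\mathrm L^1(\R^d)$. For any other datum and any $\tau>0$, we thus have $\delta\ge\ell(\tau)>0$ and $\I(\tau)<\J(\tau+\tau_0)$. Conversely, if $v_0=v_\infty(s,\cdot)$ for some $s>0$, then $s=\tau_0$ and $v(\tau,\cdot)=v_\infty(\tau+\tau_0,\cdot)$ by uniqueness, so that $\delta=0$. Theorem~\ref{Thm} is proved.\hfill$\square$

\section{Conclusion}

The existence and the sign of the delay can be read off from~\eqref{sandwich}, without knowing that the solution approaches a self-similar one. Integrating $\ell'=1-T'$ also gives its value,
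\[
\delta=\int_0^{+\infty}\left(1-\frac{\ird{v^m(\tau,x)}}{\ird{v_\infty^m(T(\tau),x)}}\right)d\tau\,,
\]
which is the counterpart, in the original variables, of the integral formula of~\cite{DT15}.

The bound $\delta\le\tau_0$ cannot be improved in terms of the mass and the second moment alone. Given $\tau_0$ and $s\in(0,\tau_0]$, take $v_0=v_\infty(s,\cdot-y)$ with $M\,|y|^2=\J(\tau_0)-\J(s)$. Then $\I(\tau)=\J(\tau+s)+M\,|y|^2$ and, since $2\,\alpha>1$, the delay is $\tau_0-s$. Every value in $[0,\tau_0)$ is therefore attained.

\end{document}
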